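\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\mathcal D}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\GenC}{\widetilde\C}
\newcommand{\pairing}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem*{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Weak homogeneity and the range of the Euler operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vernaeve's classification of the weakly homogeneous Colombeau generalized functions on $\R$. It consists of one application of Baire's theorem on the real line and a count of codimensions, and it does not distinguish between integer and non-integer degrees. His description of such functions on $\R^d\setminus\{0\}$ and his characterization by the Euler equation are recovered as well.
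\end{abstract}

\section{Introduction}
Hanel, Mayerhofer, Pilipovi\'c and Vernaeve \cite{HMPV} showed that an element of the special Colombeau algebra $\Gen(\R^d)$ with $f(\lambda x)=\lambda^\alpha f(x)$ for all $\lambda>0$ must be a polynomial. To make room for the homogeneous distributions, they introduced \emph{weak homogeneity}, for which the equation is only required after integration against test functions.

The weakly homogeneous elements of $\Gen(\R)$ were determined by Vernaeve \cite[Thm.~5.8]{V}. On test functions, they act as combinations with generalized coefficients of $x_-^\alpha$ and $x_+^\alpha$ or, if $\alpha=-m$ is a negative integer, of $D^{m-1}\delta$ and $x^{-m}$. Our aim is a simpler proof of this result (Theorem~\ref{thm_line}). We also reprove the two other main results of \cite{V}: the equivalence with the Euler equation (Theorem~\ref{thm_Euler}) and the representation $g(x/|x|)|x|^\alpha$ on $\R^d\setminus\{0\}$ (Theorem~\ref{thm_pierced}).

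The obstacle on $\R$ is the origin. A generalized function that annihilates $\test(\R\setminus\{0\})$ need not act as a combination of derivatives of $\delta$ \cite[Ex.~5.5]{V}, so the usual argument for distributions breaks down. The proof in \cite{V}, which is the only one known to us, first obtains the Euler equation. For this it uses uniform boundedness theorems for nets and, through \cite[Lemma~4.3]{HMPV}, the theorem that translation invariant generalized functions are constant \cite{PSV,Vgroup}. It then treats three classes of degrees separately. The negative integers involve Hadamard finite parts, and the non-integers involve a cut-off estimate for test functions that vanish to high order at $0$. The result on $\R^d\setminus\{0\}$ depends in addition on a Fourier characterization of weak equality.

We work on the side of the test functions, with the operator $L_\alpha=x\cdot\nabla+\alpha+d$. The classification on $\R$ follows from two facts:
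\begin{enumerate}
\item a weakly homogeneous $f$ annihilates the range of $L_\alpha$ (Proposition~\ref{prop_range});
\item this range has codimension at most $2$ in $\test(\R)$ (Lemma~\ref{lemma_codim}).
\end{enumerate}
The second fact concerns the range itself and not its closure. Hence no continuity of $\phi\mapsto\int f\phi$ is needed, and $f$ never has to be examined near the origin. None of the tools listed in the previous paragraph enters the proofs of Theorems~\ref{thm_line} and~\ref{thm_pierced}.

Several ingredients have a history. Baire's theorem was applied to invariance questions in $\Gen$ by Pilipovi\'c, Scarpal\'ezos and Valmorin \cite{PSV}. Passing through the Euler equation, and reading off the coefficients from two fixed test functions, are steps that we retain from \cite{V}. Meisters \cite{M} determined translation invariant linear forms without assuming continuity, by decomposing the test functions. Quotients of test function spaces by dilations are familiar in representation theory, in their Hausdorff form (see \cite{Xue}). Mapping properties of Euler operators have also been studied in their own right (see \cite{Vogt} and its references), and we claim no novelty for the statement of Lemma~\ref{lemma_codim}. Its proof combines the additivity of the index with the classical device of shifting the degree by differentiation. Finally, the radial integration in section~\ref{section_pierced} is the one used for distributions in \cite[\S 3.2]{H}.

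\section{Preliminaries}\label{section_prelim}
Throughout, $\alpha\in\R$, and $\Omega$ is either $\R^d$ or $\R^d\setminus\{0\}$. We write $\R^+=(0,\infty)$ and $D=d/dx$.

A net $(c_\eps)_{\eps\in(0,1]}$ in $\C$ is \emph{moderate} if $c_\eps=O(\eps^{-N})$ as $\eps\to0$ for some $N\in\N$, and \emph{negligible} if $c_\eps=O(\eps^q)$ for every $q\in\N$. The moderate nets modulo the negligible ones form the ring $\GenC$. A net $(f_\eps)_\eps$ in $\mathcal C^\infty(\Omega)$ is moderate (negligible) if $(\sup_K|\partial^\beta f_\eps|)_\eps$ is so for every compact $K\subset\Omega$ and every $\beta\in\N^d$. The corresponding quotient is $\Gen(\Omega)$ \cite[\S 1.2]{GKOS}. Derivatives and integrals are taken on representatives. In particular, each $f\in\Gen(\Omega)$ gives a $\C$-linear map $\phi\mapsto\int f\phi$ from $\test(\Omega)=\mathcal C_c^\infty(\Omega)$ to $\GenC$. Two generalized functions are \emph{equal in the sense of generalized distributions} if they give the same map.

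\begin{df}
An element $f\in\Gen(\Omega)$ is \emph{weakly homogeneous} of degree $\alpha$ if
\[
\int f(\lambda x)\phi(x)\,dx=\lambda^\alpha\int f(x)\phi(x)\,dx\quad\text{in }\GenC,\qquad\forall\lambda\in\R^+,\ \forall\phi\in\test(\Omega).
\]
\end{df}

We define operators on $\test(\Omega)$ by
\[
U_t\phi(x)=e^{(\alpha+d)t}\phi(e^tx)\quad(t\in\R),\qquad
L_\alpha\phi=x\cdot\nabla\phi+(\alpha+d)\phi.
\]
The chain rule gives
\begin{equation}\label{eqn_generator}
\partial_tU_t\phi=U_tL_\alpha\phi=L_\alpha U_t\phi.
\end{equation}
With $\lambda=e^{-t}$, a change of variables gives $\int f\,U_t\phi=\lambda^{-\alpha}\int f(\lambda x)\phi(x)\,dx$. So $f$ is weakly homogeneous of degree $\alpha$ iff
\begin{equation}\label{eqn_invariant}
\int f\,(U_t\phi-\phi)=0,\qquad\forall t\in\R,\ \forall\phi\in\test(\Omega).
\end{equation}
Likewise, a distribution $T$ is homogeneous of degree $\alpha$ iff $\pairing{T}{U_t\phi}=\pairing{T}{\phi}$ for all $t$ and $\phi$. Differentiating at $t=0$, we see that such a $T$ vanishes on $L_\alpha\test(\Omega)$.

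We recall the standard examples on $\R$ \cite[\S 3.2]{H}. For $\alpha>-1$, $\pairing{x_\pm^\alpha}{\phi}=\int_0^\infty s^\alpha\phi(\pm s)\,ds$, and the relation $Dx_\pm^{\alpha+1}=\pm(\alpha+1)x_\pm^\alpha$ extends the definition to all $\alpha\ne-1,-2,\dots$. The distribution $x^{-1}$ is the principal value of $1/x$, and $x^{-m-1}=-\frac1m Dx^{-m}$ for $m\ge1$. Put
\begin{equation}\label{eqn_pair}
(T_1,T_2)=
\begin{cases}
\big((-D)^{m-1}\delta,\ x^{-m}\big),&\alpha=-m\in\{-1,-2,\dots\},\\
\big(x_-^\alpha,\ x_+^\alpha\big),&\text{otherwise}.
\end{cases}
\end{equation}
Both $T_j$ are homogeneous of degree $\alpha$. Indeed, homogeneity is evident for $\delta$, $x^{-1}$ and $x_\pm^\alpha$ with $\alpha>-1$, and $D$ lowers the degree by one. They are linearly independent, since they are nonzero and have different supports.

\section{Dilations and the Euler equation}

\begin{prop}\label{prop_range}
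An element $f\in\Gen(\Omega)$ is weakly homogeneous of degree $\alpha$ iff $\int f\,L_\alpha\phi=0$ for every $\phi\in\test(\Omega)$.
\end{prop}
\begin{proof}
$\Rightarrow$: Suppose that $\int f\,L_\alpha\phi\ne0$, and fix a representative $(f_\eps)_\eps$ of $f$. There are $q\in\N$ and a sequence $\eps_n\to0$ such that $z_n:=\int f_{\eps_n}L_\alpha\phi$ satisfies $|z_n|\ge\eps_n^q$ for all $n$. Consider the smooth functions
\[
G_n(t)=\frac1{z_n}\int f_{\eps_n}\,(U_t\phi-\phi),\qquad t\in\R.
\]
By (\ref{eqn_generator}),
\[
G_n'(t)-1=\frac1{z_n}\int f_{\eps_n}\,(U_tL_\alpha\phi-L_\alpha\phi).
\]
For fixed $t$, both integrals are $O(\eps_n^{q+1})$, by (\ref{eqn_invariant}) applied to $\phi$ and to $L_\alpha\phi$. Thus $G_n\to0$ and $G_n'\to1$ pointwise on $\R$. The closed sets
\[
\{t\in\R:\ \re G_n'(t)\ge\tfrac12\text{ for all }n\ge N\},\qquad N\in\N,
\]
therefore cover $\R$. By Baire's theorem, one of them contains an interval $[a,b]$ with $a<b$. Then $\re(G_n(b)-G_n(a))\ge(b-a)/2$ for all large $n$, although $G_n(a)$ and $G_n(b)$ tend to $0$. This is a contradiction.

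$\Leftarrow$: Let $t\in\R$ and $\phi\in\test(\Omega)$. The smooth function $\psi(x)=\int_0^tU_s\phi(x)\,ds$ is supported in the compact subset $\{e^{-s}x:|s|\le|t|,\ x\in\supp\phi\}$ of $\Omega$. By (\ref{eqn_generator}), $L_\alpha\psi=U_t\phi-\phi$, and (\ref{eqn_invariant}) follows.
\end{proof}

Sections~\ref{section_line} and~\ref{section_pierced} use nothing from this section but Proposition~\ref{prop_range}. In \cite{V}, however, the Euler equation is tested against a larger class $\Gen_c^\infty(\Omega)$, and we include that version for completeness. The class consists of those $\phi\in\Gen(\Omega)$ for which there are a representative $(\phi_\eps)_\eps$, a compact $K\subset\Omega$ and $N\in\N$ with
\begin{equation}\label{eqn_regular}
\supp\phi_\eps\subseteq K\text{ for all }\eps,\qquad p_k(\phi_\eps)=O(\eps^{-N})\text{ for all }k\in\N,
\end{equation}
where $p_k(\psi)=\max_{|\beta|\le k}\sup|\partial^\beta\psi|$. We pass to this class by a direct form of the uniform boundedness argument behind \cite[Thm.~3.5]{V}.

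\begin{thm}[{\cite[Thm.~5.3]{V}}]\label{thm_Euler}
An element $f\in\Gen(\Omega)$ is weakly homogeneous of degree $\alpha$ iff
\[
\int(x\cdot\nabla f-\alpha f)\,\phi=0,\qquad\forall\phi\in\Gen_c^\infty(\Omega).
\]
\end{thm}
\begin{proof}
Let $h=x\cdot\nabla f-\alpha f$, with representative $(h_\eps)_\eps$. Integration by parts gives $\int h\psi=-\int f\,L_\alpha\psi$ for $\psi\in\test(\Omega)\subset\Gen_c^\infty(\Omega)$. By Proposition~\ref{prop_range}, it remains to show that if $h$ annihilates $\test(\Omega)$, then it annihilates every $\phi$ as in (\ref{eqn_regular}).

Let $q\in\N$. The Fr\'echet space $\test(K)$ of test functions supported in $K$ is the union of the closed, absolutely convex sets
\[
\Big\{\psi\in\test(K):\ \Big|\int h_\eps\psi\Big|\le\eps^q\text{ for all }\eps\le1/n\Big\},\qquad n\ge1.
\]
By Baire's theorem, one of them has an interior point, and is then a neighbourhood of $0$. So there are $n$, $k$ and $C$ such that $|\int h_\eps\psi|\le C\eps^qp_k(\psi)$ for all $\psi\in\test(K)$ and $\eps\le1/n$. Hence $\int h_\eps\phi_\eps=O(\eps^{q-N})$. As $N$ does not depend on $q$, we get $\int h\phi=0$.
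\end{proof}

\section{Weak homogeneity in $\Gen(\R)$}\label{section_line}
In this section, $\test=\test(\R)$ and $L_\alpha=xD+\alpha+1$. Quotients and dimensions are those of complex vector spaces, without any topology.

\begin{lemma}\label{lemma_codim}
For every $\alpha\in\R$, $\kappa(\alpha):=\dim(\test/L_\alpha\test)\le2$.
\end{lemma}
\begin{proof}
First let $\alpha>-1$. For $\phi\in\test$, the function $\psi(x)=\int_0^1t^\alpha\phi(tx)\,dt$ is smooth on $\R$, and
\[
L_\alpha\psi(x)=\int_0^1\partial_t\big(t^{\alpha+1}\phi(tx)\big)\,dt=\phi(x).
\]
For large $r>0$,
\[
\psi(\pm r)=r^{-\alpha-1}\int_0^rs^\alpha\phi(\pm s)\,ds=r^{-\alpha-1}\pairing{x_\pm^\alpha}{\phi}.
\]
So $\psi\in\test$ whenever $\phi$ satisfies the two linear conditions $\pairing{x_\pm^\alpha}{\phi}=0$. Hence $\kappa(\alpha)\le2$.

It now suffices to show that $\kappa(\alpha)\le\kappa(\alpha+1)$ for every $\alpha\in\R$. Since $DL_\alpha=L_{\alpha+1}D$, the two chains
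\[
\test\supseteq D\test\supseteq DL_\alpha\test,\qquad\qquad
\test\supseteq L_{\alpha+1}\test\supseteq L_{\alpha+1}D\test
\]
end in the same subspace. The operator $D$ is injective on $\test$, and its range $\{\phi\in\test:\int\phi=0\}$ has codimension $1$. So the successive codimensions in the first chain are $1$ and $\kappa(\alpha)$. In the second chain they are $\kappa(\alpha+1)$ and at most $1$, because $L_{\alpha+1}$ maps $\test/D\test$ onto $L_{\alpha+1}\test/L_{\alpha+1}D\test$. Thus $1+\kappa(\alpha)\le\kappa(\alpha+1)+1$.
\end{proof}

\begin{thm}[{\cite[Thm.~5.8]{V}}]\label{thm_line}
Suppose that $f\in\Gen(\R)$ is weakly homogeneous of degree $\alpha\in\R$. There are $c_1,c_2\in\GenC$ such that, for all $\phi\in\test(\R)$,
\[
\int f\phi=
\begin{cases}
c_1D^{m-1}\phi(0)+c_2\pairing{x^{-m}}{\phi},&\text{if }\alpha=-m\in\{-1,-2,\dots\},\\[2pt]
c_1\pairing{x_-^\alpha}{\phi}+c_2\pairing{x_+^\alpha}{\phi},&\text{otherwise}.
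\end{cases}
\]
\end{thm}
\begin{proof}
The distributions $T_1,T_2$ in (\ref{eqn_pair}) are linearly independent and vanish on $L_\alpha\test$. By Lemma~\ref{lemma_codim}, they form a basis of the dual of $\test/L_\alpha\test$. Let $\phi_1,\phi_2\in\test$ represent the dual basis. Then
\begin{equation}\label{eqn_decomposition}
\phi-\pairing{T_1}{\phi}\phi_1-\pairing{T_2}{\phi}\phi_2\in L_\alpha\test,\qquad\forall\phi\in\test.
\end{equation}
By Proposition~\ref{prop_range}, the integral of $f$ against this function is $0$. This is the assertion, with $c_j=\int f\phi_j$.
\end{proof}

Conversely, every $f$ that acts in this way satisfies (\ref{eqn_invariant}), because $T_1$ and $T_2$ are homogeneous. Testing against $\phi_1$ and $\phi_2$ shows that the coefficients are unique.

\section{Weak homogeneity in $\Gen(\R^d\setminus\{0\})$}\label{section_pierced}
We use polar coordinates $x=r\omega$, with $r>0$ and $\omega$ in the unit sphere $S^{d-1}$. For $d=1$, the sphere $\{-1,1\}$ carries the counting measure. In these coordinates,
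\begin{equation}\label{eqn_polar}
L_\alpha\psi=r^{1-\alpha-d}\,\partial_r\big(r^{\alpha+d}\psi\big).
\end{equation}
Fix $u_0\in\test(\R^+)$ with $\int u_0=1$. For $f\in\Gen(\R^d\setminus\{0\})$, the radial mean
\[
g(x)=\int_0^\infty f(rx)\,r^{-\alpha}u_0(r)\,dr
\]
is a well-defined element of $\Gen(\R^d\setminus\{0\})$, as one sees by differentiating representatives under the integral sign.

\begin{thm}[{\cite[Thm.~6.4]{V}}]\label{thm_pierced}
If $f\in\Gen(\R^d\setminus\{0\})$ is weakly homogeneous of degree $\alpha$, then $f$ and $g(x/|x|)|x|^\alpha$ are equal in the sense of generalized distributions.
\end{thm}
\begin{proof}
Given $\phi\in\test(\R^d\setminus\{0\})$, put
\[
A(\omega)=\int_0^\infty s^{\alpha+d-1}\phi(s\omega)\,ds,\qquad
\phi_0(r\omega)=r^{1-\alpha-d}u_0(r)A(\omega).
\]
Then $\phi_0\in\test(\R^d\setminus\{0\})$, and $\int_0^\infty s^{\alpha+d-1}(\phi-\phi_0)(s\omega)\,ds=0$ for every $\omega$. The smooth function
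\[
\psi(r\omega)=r^{-\alpha-d}\int_0^rs^{\alpha+d-1}(\phi-\phi_0)(s\omega)\,ds
\]
therefore vanishes for small $r$ and for large $r$, uniformly in $\omega$. So $\psi\in\test(\R^d\setminus\{0\})$, and $L_\alpha\psi=\phi-\phi_0$ by (\ref{eqn_polar}). Proposition~\ref{prop_range} and Fubini's theorem on representatives now give
\[
\int f\phi=\int f\phi_0=\int_{S^{d-1}}g(\omega)A(\omega)\,d\omega
=\int g\Big(\frac{x}{|x|}\Big)|x|^\alpha\phi(x)\,dx.\qedhere
\]
\end{proof}

The element $g(x/|x|)|x|^\alpha$ has a representative consisting of homogeneous functions, so it is homogeneous in the strong sense of equality in $\Gen(\R^d\setminus\{0\})$. For $d=1$, the theorem yields \cite[Thm.~5.4]{V}, with the coefficients $g(-1)$ and $g(1)$.

\begin{rem}
The same proofs apply to association, that is, with convergence to $0$ in place of negligibility. Suppose only that $\int f_\eps(U_t\phi-\phi)\to0$ as $\eps\to0$, for all $t$ and $\phi$. If $\int f_\eps L_\alpha\phi$ did not tend to $0$, we could choose the numbers $z_n$ in the proof of Proposition~\ref{prop_range} bounded away from $0$, and reach the same contradiction. The decomposition (\ref{eqn_decomposition}) and the identity $\phi-\phi_0=L_\alpha\psi$ do not involve $f$. Hence the formulas of Theorems~\ref{thm_line} and~\ref{thm_pierced} then hold on representatives, for each $\phi$, up to an error that tends to $0$.
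\end{rem}

\end{document}
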